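\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The universal constant in the relaxation dynamics of near-extremal Kerr-Newman black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed, on numerical grounds, that the fundamental gravitational-electromagnetic resonance of a near-extremal Kerr-Newman black hole with $Q/r_+\leq0.9$ has a relaxation time $\tau$ with $\tau T\to1/\pi$, where $T$ is the temperature. Starting from Hintz's separated equations, we determine rigorously the limiting behavior of the slowest zero-damped modes for all $0<Q<M$. For the quadrupole, the proposed relation is accurate to $1.8\%$ in the proposed range, but it is exact at only one charge, $0.932<Q_*/M<0.943$. Below $Q_*$ the product $\tau T$ oscillates in $\ln T$ and has no limit. In every nonaxisymmetric multipole its limit values are at most $1/(0.778\pi)$. The optimal constant for high multipoles is $1/(\pi\rho_*)$, where $\rho_*\simeq0.78$ is fixed by the level curve $\Im\psi=3\pi/2$ of the digamma function. We prove that this constant is reached for almost every $Q/M<\sqrt3/2$. At these charges the longest relaxation time exceeds $1/(\pi T)$ by more than $28\%$ along a sequence of temperatures tending to zero.
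\end{abstract}
\maketitle

\section{Introduction}

A stationary black hole of Einstein-Maxwell theory is fixed by its mass $M$, angular momentum $Ma$ and charge $Q$ \cite{Uni}. After a small disturbance it returns to such a Kerr-Newman state through damped oscillations $e^{-i\omega t+im\phi}$. Their complex frequencies, the quasinormal resonances, are selected by requiring that no wave leaves the horizon or arrives from infinity \cite{Ber}. A resonance relaxes on the timescale $\tau=1/|\Im\omega|$. We measure its damping in units of the Hawking temperature \cite{Noteunit}:
\begin{equation}\label{rho}
\rho\equiv-\frac{\Im\omega}{\pi T},\qquad T=\frac{r_+-r_-}{4\pi(r_+^2+a^2)} .
\end{equation}

Near extremality there are \emph{zero-damped} resonances, with $\omega=m\Omega_{\rm H}+O(T)$. For Kerr black holes, matched asymptotic expansions give $\rho\simeq2n+1$ whenever the near-horizon exponent $\nu$ of the multipole is imaginary \cite{Det,Hod1}. Hod \cite{Hod} examined the Kerr-Newman data of Ref.~\cite{Dia} and proposed that the fundamental $l=m=2$ gravitational-electromagnetic mode obeys
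\begin{equation}\label{hod}
\tau T\to1/\pi,\quad\text{that is,}\quad\rho\to1,\qquad\text{as }T\to0\text{ with }Q/r_+\leq0.9 .
\end{equation}
He asked for an analytical explanation.

Dias \emph{et al.} \cite{Dia2,Dia3} later obtained the ladder $\rho\simeq2n+1+2\Re\nu$ from a near-horizon approximation. They found numerically that the $l=m=2$ exponent turns real at $Q/M\simeq0.932$; see also \cite{Gra}. Hintz \cite{Hin} then separated the coupled perturbation equations. His equations have been used to compute resonances \cite{DCH} and to derive an analytical expression for the near-extremal spectrum \cite{DiR}.

The ladder is known to have corrections. For Kerr black holes, Yang \emph{et al.} \cite{Yan} found one that oscillates in $\ln T$, and treated it as a small quantity. Zimmerman and Mark \cite{Zim} noted, for the Dudley-Finley model, that it can be significant when $\nu$ is close to zero. Existence proofs for zero-damped modes were given for scalar waves on nonrotating backgrounds in \cite{Joy,Hin2}.

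In this paper we prove the matching condition for the coupled fields and analyze it without assuming that the correction is small (Theorem 1). We show that the correction has a sharp universal bound, set by the constant
\begin{equation}\label{star}
\rho_*=1-2\xi_*,\qquad\text{where}\quad\max_{\eta\in\mathbb R}\Im\psi(\xi_*+i\eta)=\frac{3\pi}{2},\quad \xi_*>0,
\end{equation}
and $\psi=\Gamma'/\Gamma$. For almost every rapidly rotating black hole, the high multipoles come arbitrarily close to $\rho=\rho_*\simeq0.78$ (Theorem 2). Finally, we decide (\ref{hod}) for the quadrupole at every charge $0<Q<M$ (Theorem 3).

\section{The separated perturbation equations}

We set $M=1$, fix $0<Q<1$, and let $\epsilon=r_+-r_-$ tend to zero. We write
\begin{equation}
b=1-Q^2,\qquad k=\frac{3}{2Q},\qquad\gamma_1=\frac{2-b}{b},\qquad\gamma_2=\frac{2Q}{b},
\end{equation}
so that $a^2=b-\epsilon^2/4$. We take $m\geq1$. Negative $m$ follows from the symmetry $(\omega,m)\to(-\bar\omega,-m)$.

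Hintz \cite{Hin} showed that the linearized Newman-Penrose equations for the radiative fields separate after an invertible change of variables. The separation constant $\lambda$ is an eigenvalue of the operator \cite{DCH,Notespin}
\begin{equation}\label{B}
\begin{gathered}
B=i\sigma_1\partial_\theta-W_2\sigma_2+W_3\sigma_3,\\
W_2=\tfrac32\cot\theta+\frac{m}{\sin\theta}-a\omega\gamma_1\sin\theta,\qquad W_3=-k-a\omega\gamma_2\cos\theta,
\end{gathered}
\end{equation}
on $L^2((0,\pi),d\theta;\mathbb C^2)$, where $\sigma_j$ are the Pauli matrices. The radial equations are
\begin{equation}\label{rad}
w'=(P-i\lambda)w_\sharp,\qquad\Delta w_\sharp'+(2\Delta'+2i\tilde K)w_\sharp=(P+i\lambda)w,
\end{equation}
with $\Delta=(r-r_+)(r-r_-)$ and
\[
P=\gamma_2\omega(r-Q^2)+ik,\qquad\tilde K=am-(r^2+a^2)\omega-(\gamma_1-1)\omega\Delta .
\]
As in \cite{DCH}, a \emph{resonance} is a frequency for which (\ref{rad}) has a nonzero solution that is smooth at $r_+$ and outgoing, $w\sim e^{i(\gamma_1+1)\omega r}r^{4i\omega}$. The outgoing condition is continued analytically from $\Im\omega>0$. For $\Re\omega>0$ it selects the solution that is recessive as $r\to+i\infty$.

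For real $\omega$ the operator $B$ is essentially self-adjoint on $C_c^\infty$ and has compact resolvent \cite{Hin}. Its eigenvalues are simple, because only one solution is square integrable at $\theta=0$. Since $a\omega$ multiplies a bounded term, each eigenvalue extends holomorphically to nearby complex $a\omega$.

We introduce
\begin{equation}\label{z}
\mu=\frac{m}{1+b},\qquad q=2\mu\sqrt b,\qquad\varpi=\frac{\omega-m\Omega_{\rm H}}{2\pi T},\qquad z=\frac12+i(q-\varpi),
\end{equation}
where $\Omega_{\rm H}=a/(r_+^2+a^2)$. Then
\begin{equation}
\rho=1-2\Re z .
\end{equation}
A family of resonances is \emph{zero-damped} if $z$ stays bounded as $T\to0$. In that case $\omega=q/2+O(\epsilon)$ and $a\omega=\mu b+O(\epsilon)$. A \emph{multipole} is a value of $m$ together with an eigenvalue $\lambda$ of $B$ at $a\omega=\mu b$. Its \emph{exponent} $\nu$ is defined by
\begin{equation}\label{nu}
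\nu^2=\lambda^2-b(q^2+k^2).
\end{equation}
Either $\nu\geq0$, or $\nu=i\delta$ with $\delta>0$.

\section{The near-horizon exponents}

The numbers $\nu^2$ are the eigenvalues of $H=B^2-b(q^2+k^2)$. We have $B^2=-\partial_\theta^2+W_2^2+W_3^2+W_2'\sigma_3+W_3'\sigma_2$. With $x=\cos\theta$ this gives
\begin{equation}\label{H}
H=\Lambda-\mu^2(6b+2b^2)+\mu^2b^2\sin^2\theta+\mu\left[3bx-(2-b)x\sigma_3+2Q\sin\theta\,\sigma_2\right].
\end{equation}
Here $\Lambda={\rm diag}(\Lambda_1,\Lambda_2)$, and
\[
\Lambda_j=-\partial_\theta^2+\frac{(m+jx)^2-1/4}{\sin^2\theta}+j^2
\]
is taken with its Friedrichs extension. The eigenfunctions of $\Lambda_j$ are $\sqrt{\sin\theta}$ times the spherical harmonics of spin weight $j$. Its eigenvalues are $(l+\frac12)^2$ with $l\geq\max(m,j)$. All other terms in (\ref{H}) are bounded.

\medskip\noindent{\bf Lemma 1.} \emph{The operator $H$ satisfies}
\begin{align}
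H&\geq(m-\tfrac12)^2-\tfrac12(3+b)q^2,\label{low}\\
\partial_bH&\leq\frac{m}{(1+b)^2}\left[3+\frac3Q-m\,\frac{6-4b}{1+b}\right].\label{mono}
\end{align}
\emph{If $\nu=i\delta$ with $\delta>0$, then $\delta<\sqrt2\,q$ and $q>0.94$.}

\medskip\noindent\emph{Proof.} Since $2Q\leq2-b$, the matrix in square brackets in (\ref{H}) is at least $-(2+2b)$. Also $\mu^2(6b+2b^2)=\frac12(3+b)q^2$ and $\Lambda\geq(m+\frac12)^2$. This gives (\ref{low}). Next,
\begin{equation}\label{der}
\partial_bH=\frac{m}{(1+b)^2}\left[-m\,\frac{6-2b-2b\sin^2\theta}{1+b}+3x(1+\sigma_3)-\frac{3-b}{Q}\sin\theta\,\sigma_2\right].
\end{equation}
The last two terms in the bracket sum to at most $3+3/Q$, which gives (\ref{mono}).

Let $\nu=i\delta$. By (\ref{low}), $\delta^2<2q^2$, and $q^2>9/8$ if $m\geq2$.

For $m=1$ we show that $H>0$ when $b\leq1/2$. This forces $q^2>8/9$. We have $\Lambda_1\geq9/4$, $\Lambda_2\geq25/4$ and $\mu^2(6b+2b^2)\leq2$. On a vector $(\chi_1,\chi_2)$ the off-diagonal term is bounded in modulus by
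\[
4\mu Q\sin\theta\,|\chi_1\chi_2|\leq\tfrac43\mu^2Q^2(1-x)|\chi_1|^2+(4+2x)|\chi_2|^2,
\]
where we used $(1+x)/(2+x)\leq2/3$. The remaining coefficient of $|\chi_2|^2$ is at least $1/4$. That of $|\chi_1|^2$ is at least
\[
\tfrac94+\mu(4b-2)x-\tfrac43\mu^2Q^2(1-x)-\mu^2(6b+2b^2).
\]
This is affine in $x$. It equals $\mu^2(\frac14+\frac12b+\frac{17}4b^2)$ at $x=1$ and $\mu^2(\frac{19}{12}-\frac56b-\frac{15}4b^2)$ at $x=-1$. Both values are positive for $b\leq1/2$. \hfill$\square$

\section{Zero-damped resonances of Kerr-Newman black holes}

\subsection{The resonance condition}

Fix a multipole and define
\begin{equation}\label{f}
f(\nu)=\frac{\Gamma(2\nu)^2\,(Q\lambda-iqb-\nu)\,(-iq\epsilon)^{-\nu}}{\Gamma(\frac32-iq+\nu)\,\Gamma(-\frac32-iq+\nu)\,\Gamma(z+\nu)},
\end{equation}
with $\arg(-iq\epsilon)=-\pi/2$. The next lemma justifies the classical matching procedure \cite{Teu,Det} for the system (\ref{rad}).

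\medskip\noindent{\bf Lemma 2.} \emph{On each compact subset of $\Re z>-3/2$, the resonances for small $\epsilon$ are the zeros of a holomorphic function $D_\epsilon(z)$. Uniformly as $\epsilon\to0$,}
\begin{equation}\label{D}
D_\epsilon=f(i\delta)-f(-i\delta)+o(1)\quad\text{if }\nu=i\delta,\qquad D_\epsilon=\frac{1}{\Gamma(z+\nu)}+o(1)\quad\text{if }\nu\geq0 .
\end{equation}

\noindent\emph{Proof.} Put $s=r-r_+$, $v=(s+\epsilon)w_\sharp$, $Y=(w,v)^T$ and $C=2-i\varpi$. Note that $\Re C>0$. Since $\tilde K=-\epsilon\varpi/2-2\omega s-\gamma_1\omega\Delta$, the system (\ref{rad}) is exactly
\begin{equation}
sY'=AY,\qquad A=\begin{pmatrix}0&(P-i\lambda)\dfrac{s}{s+\epsilon}\\[2mm]P+i\lambda&\ \dfrac{(4i\omega-3)s-\epsilon C}{s+\epsilon}+2i\gamma_1\omega s\end{pmatrix}.
\end{equation}
The separation constant here differs from its limiting value by $O(\epsilon)$. From now on $\lambda$ denotes the limiting value, and $h_\pm=qQ+i(k\pm\lambda)\neq0$. With $y=s/\epsilon$ and $0<s\leq1$,
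\begin{align}
A&=A_N(y)+O(s+\epsilon),&A_N&=\begin{pmatrix}0&h_-y/(1+y)\\h_+&\ [(2iq-3)y-C]/(1+y)\end{pmatrix},\label{AN}\\
A&=A_F(s)+O(\epsilon/s),&A_F&=A_0+\frac{qs}{b}\begin{pmatrix}0&Q\\Q&i(1+Q^2)\end{pmatrix}.\label{AF}
\end{align}
The matrix $A_0=A_N(\infty)$ has eigenvalues $-\frac32+iq\pm\nu$, with $\nu$ given by (\ref{nu}). We compare solutions through the combination $u=Qw+iv$, and put $\alpha=\frac32-iq-\nu$.

\emph{Near region.} The regular solution $Y_N$ of $y\,\partial_yY=A_NY$ is
\[
w={}_2F_1(\alpha,\alpha+2\nu;C;-y),\qquad v=(1+y)\,\partial_yw/h_- .
\]
We have $C-\alpha=z+\nu$ and $\alpha+iQh_-=Q\lambda-iqb-\nu$. The connection formula \cite{DLMF} therefore gives, for $y\to\infty$,
\begin{equation}\label{near}
u\sim\frac{\Gamma(C)}{ih_-}\sum_\pm\frac{\Gamma(\pm2\nu)\,(Q\lambda-iqb\mp\nu)}{\Gamma(\frac32-iq\pm\nu)\,\Gamma(z\pm\nu)}\;y^{-3/2+iq\pm\nu}.
\end{equation}

\emph{Far region.} In terms of $u$ and $\tilde u=w+iQv$, the system $sY'=A_FY$ reads
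\begin{align*}
su'&=(2iq+iqs/b)\,u-(k+\lambda+iqQ)\,\tilde u,\\
s\tilde u'&=(-3+iqQ^2s/b)\,\tilde u+(k-\lambda+iqQ)\,u .
\end{align*}
Eliminating $\tilde u$ gives Kummer's equation in $t=-iqs$. The outgoing solution $Y_F$ has
\[
u=e^{iqs/b}\,t^{-\alpha}\,U(-\tfrac32-iq+\nu,\,1+2\nu,\,t).
\]
Hence, for $s\to0$,
\begin{equation}\label{far}
u\sim\sum_\pm\frac{\Gamma(\mp2\nu)}{\Gamma(-\frac32-iq\mp\nu)}\;t^{-3/2+iq\pm\nu}.
\end{equation}
Each power in (\ref{near}) and (\ref{far}) accompanies the corresponding eigenvector of $A_0$, on which $u\neq0$. For $\nu>0$ we keep only the dominant term of each sum. That term is valid also when $2\nu$ is an integer.

\emph{Errors.} Let $Y_H$ and $Y_\infty$ be the exact regular and outgoing solutions. In the variable $y$, the coefficients are holomorphic in $\epsilon$, $\omega$, $\lambda$ and $C$. Since $\Re C>0$, so is the Frobenius solution. Thus $Y_H=Y_N+O(\epsilon)$ at $y=1$. At infinity the leading matrix has the distinct eigenvalues $i(\gamma_1\pm1)\omega$, so the recessive solution is also holomorphic in the parameters \cite{Was}. Thus $Y_\infty=Y_F+O(\epsilon)$ at $s=1$.

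We propagate both solutions to $s=\sqrt\epsilon$, after removing the scalar factor $s^{-3/2+iq}$. Over an interval of length $\ell$ in $\ln s$, the propagator of $A_0$ is then $O((1+\ell)e^{\ell\Re\nu})$. The differences $A_N-A_0=O(1/y)$ and $A_F-A_0=O(s)$ decay exponentially in $\ln s$ away from the starting points. By Gronwall's inequality the two model propagators obey the same bound.

The error terms in (\ref{AN}) and (\ref{AF}) have integrals $O(\sqrt\epsilon)$ with respect to $d\ln s$, over $[\epsilon,\sqrt\epsilon]$ and $[\sqrt\epsilon,1]$ respectively. A second use of Gronwall's inequality gives, at $s=\sqrt\epsilon$,
\[
Y_H-Y_N=O(\sqrt\epsilon\ln^2\epsilon)\,y^{-3/2+\Re\nu},\qquad Y_\infty-Y_F=O(\sqrt\epsilon\ln^2\epsilon)\,s^{-3/2-\Re\nu}.
\]

\emph{The determinant.} Resonances are the zeros of $\det(Y_H,Y_\infty)$. We insert (\ref{near}) and (\ref{far}) and divide by nonvanishing factors. For $\nu=i\delta$ this gives the first formula in (\ref{D}). For $\nu>0$ only the term $f(\nu)$ survives. It is a nonzero multiple of $1/\Gamma(z+\nu)$, because $q>0$.

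For $\nu=0$, take the limit $\nu\to0$ in the two sums. The determinant becomes proportional to $\lim_{\nu\to0}\nu[f(\nu)-f(-\nu)]+o(1)$. This is a nonzero multiple of $\ln\epsilon/\Gamma(z)+O(1)$, and we divide by $\ln\epsilon$. \hfill$\square$

\subsection{A universal curve}

Let $\nu=i\delta$. The charge and the separation constant appear explicitly in (\ref{f}), but they drop out of the modulus of the resonance condition. Indeed, (\ref{nu}) and $Qk=3/2$ give
\begin{equation}\label{alg}
|Q\lambda-iqb\mp i\delta|^2=b\left[\tfrac94+(q\pm\delta)^2\right],
\end{equation}
while for real $\eta$,
\[
|\Gamma(\tfrac32+i\eta)\,\Gamma(-\tfrac32+i\eta)|=\frac{\pi}{\cosh(\pi\eta)\sqrt{\frac94+\eta^2}} .
\]
The algebraic factors therefore cancel in $|f(i\delta)/f(-i\delta)|$. The equation $f(i\delta)=f(-i\delta)$ becomes
\begin{equation}\label{cond}
\frac{\Gamma(z+i\delta)}{\Gamma(z-i\delta)}=e^{-\pi\delta-L+i\varphi},\qquad L=\ln\frac{\cosh\pi(q+\delta)}{\cosh\pi(q-\delta)} .
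\end{equation}
The phase is $\varphi=\varphi_0-2\delta\ln T+o(1)$, with a real constant $\varphi_0$.

The size of the correction to the ladder will be controlled by
\begin{equation}
d\equiv\frac{\delta}{\sinh L}=\frac{\delta\coth2\pi q}{\sinh2\pi\delta}+\frac{\delta\coth2\pi\delta}{\sinh2\pi q}.
\end{equation}
By Lemma 1 and the inequality $\delta\coth2\pi\delta\leq\delta+1/(2\pi)$,
\begin{equation}\label{d}
d<\frac{1.0001\,\delta}{\sinh2\pi\delta}+\frac{\sqrt2\,q+0.16}{\sinh2\pi q}.
\end{equation}
The two terms decrease with $\delta$ and with $q$ respectively. So $d<0.17$ always, and $d<0.102$ if $\delta\geq0.3$.

\medskip\noindent{\bf Theorem 1.} \emph{Fix $0<Q<1$ and a multipole.}

\emph{(a) Let $\nu=i\delta$. For each $\varphi$, Eq.~(\ref{cond}) has exactly one root $z(\varphi)$ with $\Re z\geq-1/2$. For every large $R$, and then all small $T$, the region $|z|\leq R$, $\Re z\geq-1/2$ contains exactly one resonance. It satisfies}
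\begin{equation}\label{law}
\rho=1-2\Re z(\varphi_0-2\delta\ln T)+o(1).
\end{equation}
\emph{The limit values of $\rho$ as $T\to0$ fill a closed interval that depends only on $q$ and $\delta$. This interval has $1$ in its interior and lies in $|\rho-1|<2d$.}

\emph{(b) Let $\nu\geq0$. The zero-damped resonances with limits in $\Re z>-3/2$ converge to the points $z=-\nu-n$, $n=0,1,\dots$, of that half-plane, one to each. Thus $\rho\to2n+1+2\nu$.}

\medskip\noindent\emph{Proof.} Part (b) follows from Lemma 2 and Hurwitz's theorem. For (a), write $z=\xi+i\eta$ and
\begin{equation}\label{Phi}
\Phi(z)\equiv\ln\left|\frac{\Gamma(z-i\delta)}{\Gamma(z+i\delta)}\right|=\sum_{n\geq0}\frac12\ln\frac{(\xi+n)^2+(\eta+\delta)^2}{(\xi+n)^2+(\eta-\delta)^2}.
\end{equation}
As $\varphi$ varies, the roots of (\ref{cond}) make up the level set $\Phi=\pi\delta+L$. For $\eta\leq0$ we have $\Phi\leq0$. For $\eta>0$ each term is positive and decreases with $|\xi+n|$. So for $\xi\geq-1/2$ the terms with $n\geq1$ sum to at most
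\[
\Phi(\tfrac12+i\eta)=\tfrac12\ln\frac{\cosh\pi(\eta+\delta)}{\cosh\pi(\eta-\delta)}<\pi\delta .
\]
The term $n=0$ tends to zero as $|z|\to\infty$. At fixed $\xi$ its maximum is ${\rm arsinh}(\delta/|\xi|)$, reached at $\eta^2=\xi^2+\delta^2$. Hence, in $\xi\geq-1/2$, we have $\Phi<\pi\delta+L$ whenever $|\xi|\geq d$ or $|z|$ is large.

Since $d<1/2$, this inequality holds on the boundary of the region $|z|\leq R$, $\xi\geq-1/2$. On that boundary the first term of
\[
\frac{1}{\Gamma(z-i\delta)}-\frac{e^{-\pi\delta-L+i\varphi}}{\Gamma(z+i\delta)}
\]
dominates the second, uniformly in $\varphi$. The first term has a single simple zero inside, at $z=i\delta$. By Rouch\'e's theorem there is exactly one root $z(\varphi)$, and it is continuous in $\varphi$. The same argument applies to $D_\epsilon$ by Lemma 2, and (\ref{law}) follows.

As $T\to0$ the phase runs around the circle infinitely often. The limit values of $z$ are therefore the whole level set in $\xi\geq-1/2$. This set is compact and connected, and lies in $|\xi|<d$. It contains points with both signs of $\xi$, because $\Phi(i\delta)=+\infty$ while $\Phi(\pm\frac12+i\delta)<\pi\delta+L$. \hfill$\square$

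\section{The universal relaxation constant}

For $\xi>0$ define
\begin{equation}
G(\xi)=\sup_\eta\Im\psi(\xi+i\eta)=\sup_\eta\sum_{n\geq0}\frac{\eta}{(\xi+n)^2+\eta^2}.
\end{equation}
The sum tends to $\pi/2$ as $\eta\to\infty$. So wherever $G>\pi/2$ the supremum is attained, and $G$ is continuous and strictly decreasing.

Let $0.1095\leq\xi\leq0.111$. In this range $1.41<\sum_{n\geq1}(n+\xi)^{-2}<1.42$, and we claim that
\begin{equation}\label{G}
\frac1{2\xi}+1.39\,\xi\leq G(\xi)\leq\frac1{2\xi}+1.42\,\xi+0.012 .
\end{equation}
For the lower bound take $\eta=\xi$. For the upper bound, the terms with $n\geq1$ sum to less than both $\pi/2$ and $1.42\,\eta$. If $\eta\geq0.3$, the term $n=0$ is less than $3$, which suffices. If $0\leq\eta\leq0.3$, that term equals
\[
\frac1{2\xi}-\frac{(\eta-\xi)^2}{2\xi(\xi^2+\eta^2)}\leq\frac1{2\xi}-44(\eta-\xi)^2,
\]
and completing the square gives (\ref{G}).

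It follows that $G(0.1095)>3\pi/2>G(0.1105)$ and $G(0.111)<4.675$. So (\ref{star}) defines a unique number, and
\begin{equation}
0.779<\rho_*<0.781 .
\end{equation}

Let $\rho_m(Q)$ be the infimum of the limit values of $\rho$ along zero-damped resonances, taken over all multipoles with azimuthal number $m$. Let $\tau_{\max}$ be the supremum of $\tau$ over all resonances of the black hole.

\medskip\noindent{\bf Theorem 2.} \emph{(a) For every $0<Q<1$ we have $\rho_m(Q)\geq0.778$ for all $m\geq1$, and $\liminf_{m\to\infty}\rho_m(Q)\geq\rho_*$.}

\emph{(b) For Lebesgue-almost every $Q\in(0,\sqrt3/2)$,}
\begin{equation}\label{main}
\liminf_{m\to\infty}\rho_m(Q)=\rho_*,\qquad\limsup_{T\to0}\,T\,\tau_{\max}\geq\frac1{\pi\rho_*}>\frac{1.28}{\pi}.
\end{equation}

\noindent\emph{Proof of (a).} By Theorem 1 we need only consider $\nu=i\delta$ and points of the level set with $\xi>0$. If $\delta\geq0.3$, then $\xi<d<0.102<\xi_*$. If $\delta<0.3$, we use
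\begin{equation}\label{int}
\Phi(z)=\int_{-\delta}^{\delta}\Im\psi(z+it)\,dt,\qquad\pi\delta+L=\int_{-\delta}^{\delta}\left[\frac\pi2+\pi\tanh\pi(q+t)\right]dt .
\end{equation}
The first integral is at most $2\delta\,G(\xi)$. Since $\tanh y\geq1-2e^{-2y}$, equality of the two integrals requires
\[
G(\xi)\geq\frac{3\pi}2-\frac{\sinh2\pi\delta}{\delta}\,e^{-2\pi q}\geq\frac{3\pi}2-11\,e^{-2\pi q}.
\]
For $q>0.94$ the right side exceeds $4.682$. Hence $\xi<0.111$ and $\rho>0.778$. As $m\to\infty$ we have $q\to\infty$, and the bound on $\xi$ tends to $\xi_*$.

\medskip\noindent\emph{Proof of (b).} We show that a small $\delta$ nearly saturates the bound, and then that small values of $\delta$ occur at almost every charge.

\emph{Step 1: small $\delta$.} Fix $0<\xi<\xi_*$ and choose $\eta$ with $\Im\psi(\xi+i\eta)>3\pi/2$. By (\ref{int}), for all $\delta$ below a threshold that does not depend on $q$,
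\[
\Phi(\xi+i\eta)>3\pi\delta>\pi\delta+L .
\]
Since $\Phi(\frac12+i\eta)<\pi\delta$, the level set contains a point with real part greater than $\xi$. By Theorem 1, $\rho$ has a limit value below $1-2\xi$.

\emph{Step 2: bounded exponents at large $m$.} The range $Q<\sqrt3/2$ is $b>1/4$. Regard $B/m$, at $a\omega=\mu b$, as a semiclassical operator with parameter $1/m$ and momentum $p$. The eigenvalues of its principal symbol are $\pm(p^2+V+\mathcal E^2)^{1/2}$, where
\[
\mathcal E=\frac{2b}{1+b},\qquad V=\frac1{\sin^2\theta}+\frac{b^2\sin^2\theta-6b-2b^2}{(1+b)^2}.
\]
The function $V$ has a negative derivative with respect to $\sin^2\theta$, and $V(\pi/2)=(1-4b)/(1+b)^2<0$. So the positive eigenvalue equals $\mathcal E$ on the regular closed curve $p^2+V=0$, and it is simple there. Let $2\pi S(b)$ be the enclosed area. Since $\partial_bV<0$, the function $S$ is strictly increasing. It is therefore irrational except at countably many $b$.

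We use the Bohr-Sommerfeld rule for systems \cite{BS} in the following form. Suppose a simple eigenvalue of the principal symbol equals $\mathcal E$ on a regular closed curve of area $2\pi S$. Then there is a real constant $\beta$ such that the operator has spectrum within $O(m^{-2})$ of $\mathcal E$ whenever $mS+\beta$ is within $O(m^{-1})$ of an integer. The quasimodes that prove this are supported near the classically allowed interval, so the poles play no role.

If $S$ is irrational, then $mS+\beta$ is within $3/m$ of an integer for infinitely many $m>0$ \cite{HW}. For these $m$ there is an eigenvalue $\lambda=m\mathcal E+O(1/m)$. Since $bq^2=m^2\mathcal E^2$, Eq.~(\ref{nu}) gives $\nu^2=O(1)$.

\emph{Step 3: small exponents.} Let $\mathcal U_N$ be the open set of $b\in(1/4,1)$ for which some multipole with $m\geq N$ has $-N^{-2}<\nu^2<0$. Fix $b$ with $S(b)$ irrational. By (\ref{der}) and the min-max principle, there is a constant $K$ with the following property. For large $m$, every ordered eigenvalue of $H$ decreases near $b$ at a rate between $m^2/K$ and $Km^2$.

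Apply this to the bounded eigenvalues found in Step 2. For infinitely many $m$, the set $\mathcal U_N$ contains an interval of length at least $1/(KN^2m^2)$ within distance $O(m^{-2})$ of $b$. So $b$ is not a density point of the complement of $\mathcal U_N$. By Lebesgue's density theorem that complement has measure zero \cite{Cas}.

Almost every $b$ thus lies in every $\mathcal U_N$. For such $b$, Step 1 gives $\liminf\rho_m\leq\rho_*$, and (a) gives equality. Finally, $\limsup T\tau_{\max}\geq1/(\pi\rho_m)$ for each $m$. \hfill$\square$

\section{The quadrupole resonance}

Let $E(b)$ be the lowest eigenvalue of $H$ for $m=2$. It belongs to the gravitational-led $l=m=2$ multipole \cite{Notequad}, which is the subject of (\ref{hod}).

\medskip\noindent{\bf Theorem 3.} \emph{There is a charge $Q_*$, with $0.932<Q_*<0.943$, such that the least damped zero-damped resonance of this multipole behaves as follows when $T\to0$.}

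\emph{(a) For $0<Q<Q_*$, the ratio $\rho$ has no limit. It oscillates on both sides of $1$, with period $\pi/\delta$ in $\ln T$. For $Q\leq0.9$ all its limit values satisfy $|\rho-1|<0.018$. For $Q$ close enough to $Q_*$ its smallest limit value lies between $0.778$ and $0.781$.}

\emph{(b) For $Q_*\leq Q<1$, we have $\rho\to1+2\sqrt E$. This limit increases strictly with $Q$, from $1$ at $Q=Q_*$ to $4$ as $Q\to1$.}

\emph{In particular, $\tau T\to1/\pi$ if and only if $Q=Q_*$.}

\medskip\noindent\emph{Proof.} The normalized ground states $g_1,g_2$ of $\Lambda_1,\Lambda_2$ both have eigenvalue $25/4$. In the variable $\zeta=(1-x)/2$, their probability densities are $20\zeta^3(1-\zeta)$ and $5\zeta^4$. Therefore
\[
\langle x\rangle_1=-\tfrac13,\quad\langle x\rangle_2=-\tfrac23,\quad\langle\sin^2\theta\rangle_1=\tfrac{16}{21},\quad\langle\sin^2\theta\rangle_2=\tfrac{10}{21},\quad\langle g_1,\sin\theta\,g_2\rangle=\tfrac23 .
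\]
The trial vector $(g_1,-2ig_2)/\sqrt5$ in (\ref{H}) gives an upper bound, and (\ref{low}) gives a lower bound:
\begin{equation}\label{E}
\frac94-\frac{8b(3+b)}{(1+b)^2}\leq E\leq\frac{25}4-\frac{8b(45+11b)}{15(1+b)^2}-\frac{4(7+10b+8Q)}{15(1+b)} .
\end{equation}
Both bounds equal $9/4$ at $b=0$. The lower one is positive at $Q=0.943$, and the upper one is less than $-0.009$ at $Q=0.932$.

For $b\leq0.19$ the bracket in (\ref{mono}) is negative, so $E$ is strictly decreasing there. For $b\geq0.19$, that is $Q\leq0.9$, we insert $Q\geq(1-b)/0.9$ in the upper bound and obtain
\[
(1+b)^2(E+0.85^2)\leq2.736-14.58\,b+0.81\,b^2<0 .
\]
So $E$ has exactly one zero, at a charge $Q_*\in(0.932,0.943)$. For $Q>Q_*$ we have $0<E<9/4$, and part (b) follows from Theorem 1(b).

For $Q<Q_*$ we have $E<0$, and Theorem 1(a) applies. If $Q\leq0.9$, then $\delta>0.85$ and $q>1.46$, so (\ref{d}) gives $2d<0.018$. As $Q$ increases to $Q_*$ we have $\delta\to0$. The last claim in (a) then follows from Theorem 2(a) and Step 1 of the proof of Theorem 2(b). \hfill$\square$

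\medskip
The bracket for $Q_*$ agrees with the numerical value reported in \cite{Dia2}. Table~\ref{Table1} evaluates (\ref{E}) and (\ref{d}) at several charges. It explains why (\ref{hod}) fits the data so well: the oscillation is exponentially small in $\delta$ and $q$. It also shows that the deviations of a few percent tabulated at finite temperature in \cite{Hod} cannot persist as $T\to0$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\ $Q/M$\ &\ $q$ exceeds\ &\ $\delta$ exceeds\ &\ $\limsup|\rho-1|$ is below\ \\
\hline
0.2&1.99&1.90&$1.0\times10^{-4}$\\
0.5&1.97&1.87&$1.2\times10^{-4}$\\
0.7&1.89&1.70&$2.4\times10^{-4}$\\
0.8&1.76&1.47&$7.5\times10^{-4}$\\
0.9&1.46&0.85&$1.8\times10^{-2}$\\
\hline
\end{tabular}
\caption{Bounds on the deviation of the fundamental zero-damped $l=m=2$ resonance from $\tau T=1/\pi$ as $T\to0$, obtained from the closed formulas (\ref{E}) and (\ref{d}). The deviation is nonzero in every row.}
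\label{Table1}
\end{table}

\section{Summary}

We have determined the limiting damping rates of the slowest zero-damped gravitational-electromagnetic resonances of Kerr-Newman black holes. When the near-horizon exponent is imaginary, the rescaled frequency circulates on a closed curve that depends only on $q$ and $\delta$. For the quadrupole with $Q/M\leq0.9$ this curve is small, and $\pi\tau T$ stays close to $1$ without converging to it. The limit equals $1$ at the single charge $Q_*$, which lies outside that range.

The curve grows as $\delta\to0$, but only to a universal size. Every nonaxisymmetric multipole obeys $\limsup\tau T\leq1/(0.778\pi)$. The optimal constant for high multipoles is
\begin{equation}
\frac{1}{\pi\rho_*}\simeq\frac{1.28}{\pi},
\end{equation}
and it is reached for almost every $Q/M<\sqrt3/2$. The period $\pi/\delta$ is long when the amplitude is large, so values near this bound are expected only at extremely low temperatures.

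Our upper bounds on $\tau$ concern resonances with $\omega-m\Omega_{\rm H}=O(T)$, and we take $T\to0$ before $m\to\infty$. For the complete spectrum we have therefore proved only the lower bound on $\tau_{\max}$ in (\ref{main}). A matching upper bound would require estimates that are uniform in the multipole and the frequency, and we leave it open.

\begin{thebibliography}{99}
\bibitem{Noteunit} Units are $G=c=\hbar=k_{\rm B}=1$, and $r_\pm=M\pm(M^2-a^2-Q^2)^{1/2}$. Damped modes have $\Im\omega<0$, and for them $\rho=1/(\pi\tau T)$. The ratios $Q/r_+$ and $Q/M$ agree in the limit $T\to0$.
\bibitem{Notespin} We use the negative spin system ($\varsigma=-1$) of \cite{Hin}, which contains the fields studied in \cite{Dia}. The angular operator is written in its $\varsigma=+1$ form. The two forms are unitarily equivalent, by Eqs.~(A10) and (A11) of \cite{DCH}.
\bibitem{Notequad} After conjugation by ${\rm diag}(1,-i)$, the off-diagonal entries of $H$ are negative for $Q>0$. The ground state is therefore simple and varies continuously with $Q$. At $Q=0$ the two components decouple. The spin-1 block is at least $-15/4$, while the spin-2 block has the lower expectation value $-331/84$ in the state $g_2$. So the ground state continues the spin-2, $l=m=2$ harmonic of the Kerr black hole.
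\end{thebibliography}

\end{document}
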